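\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}[1]{^{\uparrow #1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cyc}{cyc}

\title[Decomposition numbers of the partition algebra]{Decomposition numbers of the partition algebra in arbitrary characteristic}
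\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the decomposition numbers of the partition algebra $P_r(\delta)$ over a field of characteristic $p>0$ in terms of Schur algebras, for all $p$, $r$ and $\delta$. For $\delta$ in the prime field they were previously known when $r<p$ and when $r=p$, $\delta=p-1$. We show that each of them is a single decomposition number of a Schur algebra, and hence a value of a $p$-Kazhdan--Lusztig polynomial. Ordinary Kazhdan--Lusztig polynomials suffice if $p\geq5$ and $r<3p$. We also give a closed rule for every column of $p$-weight at most one, and so for the whole matrix when $r<2p$. These columns have entries $0$ and $1$, which fails in weight two. The proofs rest on a construction of the simple modules from products of Jucys--Murphy elements of symmetric groups.
\end{abstract}

\maketitle

\section*{Introduction}

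Partition algebras arose in the work of Martin \cite{Martin94} and Jones \cite{Jones} on the Potts model. The algebra $P_r(\delta)$ has a basis of diagrams and depends on a degree $r$ and a parameter $\delta$. For $\delta=n$ it is in Schur--Weyl duality with the symmetric group $S_n$, over any field \cite{BDM}. It is cellular \cite{Xi}, with cell modules $\Delta(\lambda)$ indexed by the partitions of size at most $r$. A basic problem is to find the decomposition numbers, that is, the multiplicities of the simple modules $L(\mu)$ in the $\Delta(\lambda)$.

In characteristic zero this was solved by Martin \cite{Martin96} and Doran and Wales \cite{DW}. In characteristic $p$, Bowman, De Visscher and King \cite{BDK} described the blocks, and Shalile \cite{Shalile} and King \cite{King} independently found the decomposition numbers for $r<p$. In this range Shalile proves, for $\mu$ of size $r$, that $L(\mu)$ occurs in $\Delta(\lambda)$ exactly when $\lambda$ and $\mu$ share a Jucys--Murphy weight, and that the multiplicity is then one. King also treats $r=p$, $\delta=p-1$. For $\delta\in\Fp$ we know of no larger range in the literature. Shalile's criterion does not extend as it stands: if $r=p\geq3$, then $(p)$ and $(p-1,1)$ share a weight, but the head of $\Delta(p-1,1)$ does not occur in $\Delta(p)$.

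Our aim is to remove the restriction on the characteristic. We label simple modules by $p$-restricted partitions and put $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\ldots)$. Let $W(\alpha)$ and $\sL(\alpha)$ be the Weyl module and the simple module of the Schur algebra in characteristic $p$. The main result is the following.

\begin{theorem*}[Theorem \ref{thm main}]
Let $\delta\in\Fp$, let $\mu$ be $p$-restricted and let $|\lambda|\leq|\mu|\leq r$. For every integer $n\equiv\delta\pmod p$ with $n\geq|\mu|+\max(\lambda_1,\mu_1)$,
\[
[\Delta(\lambda):L(\mu)]=[W(\lambda[n]):\sL(\mu[n])].
\]
\end{theorem*}

The multiplicity is zero if $|\lambda|>|\mu|$. The easier case $\delta\notin\Fp$ and the algebras of half integer degree are covered by Corollaries \ref{cor generic} and \ref{cor half}. The answer has to involve numbers of this kind, because the decomposition matrix of $P_r(\delta)$ contains that of $S_r$. In fact it determines columns for symmetric groups of degree larger than $r$, see Remark \ref{rk converse}.

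As in \cite{Shalile}, the main tool is the action of Jucys--Murphy elements. However, we use those of the symmetric group, and we keep track of their nilpotent parts as well as their eigenvalues. We work in the orbit basis of a cell module, for which see \cite{BH,BPW}. A connection between partition algebras and Schur algebras was first set up by Martin and Woodcock \cite{MW}. Over $\C$, Entova-Aizenbud \cite{EA} relates Deligne's category $\underline{\mathrm{Rep}}(S_t)$ to a parabolic category $\mathcal O$, and our Proposition \ref{prop weight space} is a modular counterpart of this for simple modules. Periodicity of decomposition numbers in the length of the first row, with period a power of $p$, is studied by Harman \cite{Harman}.

Section 1 fixes notation. In Section 2 we identify the Gram matrix of a cell module with a product of Jucys--Murphy elements. This constructs every simple module from modules for symmetric groups of degree at most $r$ (Theorem \ref{thm simples}).

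In Section 3 we show that the same matrix gives the contravariant form on certain weight spaces for the general linear group, and we deduce the main theorem. We then interpret it in terms of the affine Weyl group: the decomposition numbers are values of $p$-Kazhdan--Lusztig polynomials (Theorem \ref{thm pKL}), and of ordinary ones if $p\geq5$ and $r<3p$ (Theorem \ref{thm 3p}).

Section 4 prepares the combinatorics for Section 5, where we obtain a closed rule for all columns of $p$-weight at most one, in any degree (Theorem \ref{thm small weight}). Thus the decomposition matrix is explicit for $r<2p$, with entries $0$ and $1$. An entry of at least $2$ occurs in degree $4$ if $p=2$ and in degree $2p+2$ if $p$ is odd (Proposition \ref{prop two}). For odd $p$ we do not decide whether this already happens in degree $2p$ or $2p+1$.

\section{Preliminaries}

\subsection{Partition algebras}
Throughout, $F$ is a field of characteristic $p>0$, $\delta\in F$ and $r\geq1$. Write $[r]=\{1,\ldots,r\}$. The algebra $P_r(\delta)$ has as a basis the set partitions of $[r]\cup[r]'$, drawn as diagrams with top row $[r]$ and bottom row $[r]'$. To multiply two diagrams, stack the first on the second and replace each component confined to the middle row by a factor $\delta$. Reflecting diagrams gives an anti-involution $*$. The subalgebra $P_{r+1/2}(\delta)$ of $P_{r+1}(\delta)$ is spanned by the diagrams in which $r+1$ and $(r+1)'$ are connected.

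Let $\pi$ be a set partition of $[r]$, with blocks numbered $B_1,\ldots,B_l$. For $w\in S_l$ let $A_\pi^w$ be the diagram with blocks $B_{w(i)}\cup B_i'$, and put $A_\pi=A_\pi^1$. Then $A_\pi A_{\pi'}=A_{\pi\vee\pi'}$, where $\vee$ is the finest common coarsening. Let $\pi(w)$ arise from $\pi$ by merging the blocks whose indices lie in the same cycle of $w$, and set
\[
f_\pi=\sum_{w\in S_l}\sgn(w)A_{\pi(w)}.
\]
The coefficient of $A_{\pi'}$ is the value at $(\pi,\pi')$ of the M\"obius function of the lattice of set partitions. By M\"obius inversion, the $f_\pi=f_\pi^*$ are orthogonal idempotents with sum $1$. The elements $A_\pi^w$ multiply like the permutations $w$ and commute with $f_\pi$. Hence $M\mapsto f_\pi M$ is an exact functor from $P_r(\delta)$-modules to $FS_l$-modules.

\subsection{Symmetric groups and Jucys--Murphy elements}
The box in row $i$ and column $j$ of a Young diagram has \emph{content} $j-i$. Its \emph{residue} is its content modulo $p$. We write $\lambda\prec\rho$ if $\lambda\subseteq\rho$ and $\rho/\lambda$ is a horizontal strip, that is, has no two boxes in the same column. This includes $\lambda=\rho$.

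The integers $\lambda_i-i$ for $i\geq1$ are the \emph{beads} of $\lambda$, the other integers are its \emph{gaps}, and a residue class modulo $p$ is a \emph{runner}. Moving a bead from $u$ to a gap $u-p$ removes a rim hook of length $p$. Repeating this as long as possible gives the $p$-core, and the number of moves is the \emph{weight} of $\lambda$. Two partitions of the same size have the same core if and only if they have the same multiset of residues, if and only if they lie in the same block of the symmetric group \cite{JK}.

Let $S(\lambda)$ be the Specht module. A partition $\mu$ is \emph{restricted} if $\mu_i-\mu_{i+1}<p$ for all $i$. In this case $S(\mu)$ has a simple socle $D(\mu)$, and these are all the simple modules. They are self-dual and defined over $\Fp$. In James's labelling, $D(\mu)=D^{\mu'}\otimes\sgn$.

For an $S_t$-module $N$ and $l\geq t$, let $N\up l$ be the module induced from $S_t\times S_{l-t}$ to $S_l$, with the second factor acting trivially. Put $N\up l=0$ for $l<t$. By Pieri's rule, in the Grothendieck group
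\[
[S(\lambda)\up l]=\sum_{\lambda\prec\rho\vdash l}[S(\rho)].
\]
We identify $N\up l$ with the tensor product over $FS_t$ of $N$ and the span of the injections $[t]\to[l]$, so that $g\otimes x$ corresponds to $g|_{[t]}\otimes x$.

Let $X_j=\sum_{i<j}(i,j)$ be the Jucys--Murphy elements. They commute, and in characteristic $p$ their eigenvalues lie in $\Fp$. Write $\cyc(w)$ for the number of cycles of $w$. Induction on $l$ gives the following form of an identity of Jucys \cite{Jucys}:
\begin{equation}\label{eq jucys}
\prod_{j=t+1}^l(z-X_j)=\sum_w\sgn(w)z^{\cyc(w)-t}\,w,
\end{equation}
where $w$ runs over the elements of $S_l$ in which $1,\ldots,t$ lie in different cycles. In particular this product commutes with $S_t\times S_{l-t}$.

\begin{defn}
Let $\Gamma$ be the endomorphism of $N\up l$ given by
\[
\Gamma(g\otimes x)=g\prod_{j=t+1}^l(\delta-t-X_j)\otimes x.
\]
It is natural in $N$. For a restricted partition $\nu$, put $Y_l(\nu)=\Gamma\bigl(D(\nu)\up l\bigr)$.
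\end{defn}

Note that $Y_{|\nu|}(\nu)=D(\nu)$ and that $Y_l(\nu)=0$ for $l<|\nu|$. The definition of $\Gamma$ makes sense over any commutative ring.

\begin{lem}\label{lem eigenvalue}
Over a field of characteristic zero, $\Gamma$ acts on the summand $S(\rho)$ of $S(\nu)\up l$ as the scalar $\prod_c(\delta-|\nu|-c)$, where $c$ runs over the contents of $\rho/\nu$.
\end{lem}

\begin{proof}
Put $t=|\nu|$. The polynomial $C_l(z)=\prod_{j\leq l}(z-X_j)$ is central and acts on $S(\rho)$ as the product of $z-c$ over the contents of $\rho$. We have $C_l(z)g\otimes x=g\prod_{j>t}(z-X_j)\otimes C_t(z)x$. Divide by the scalar by which $C_t(z)$ acts on $S(\nu)$, and then put $z=\delta-t$.
\end{proof}

\subsection{Cell modules and simple modules}
Let $0\leq t\leq r$. For $\pi$ as above and an injection $\phi:[t]\to[l]$, let $v_{\pi,\phi}$ be the diagram with top row $[r]$ and bottom row $[t]'$ obtained from $\pi$ by joining $i'$ to $B_{\phi(i)}$. These diagrams form a basis of a space $V_t$. The algebra $P_r(\delta)$ acts on the left by stacking, with result zero if the new diagram is not of this form. The group $S_t$ acts on the right by $v_{\pi,\phi}\sigma=v_{\pi,\phi\sigma}$. The cell modules are $\Delta(\lambda)=V_t\otimes_{FS_t}S(\lambda)$ for $\lambda\vdash t$.

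Stacking $v^*$ on $v'$ gives a power of $\delta$ times a diagram with two rows of $t$ dots. Let $\langle v,v'\rangle\in FS_t$ be this element if the diagram is a permutation, and zero otherwise. Then $\langle av,v'\rangle=\langle v,a^*v'\rangle$ and $\langle v\sigma,v'\tau\rangle=\sigma^{-1}\langle v,v'\rangle\tau$. The cellular structure gives the following classification.

\begin{theorem}[\cite{Xi,DW}]
For a restricted partition $\nu$ of $t\leq r$, let $L(\nu)$ be the quotient of $V_t\otimes_{FS_t}D(\nu)$ by
\[
R=\Bigl\{\,\sum_i v_i\otimes x_i\ :\ \sum_i\langle v,v_i\rangle x_i=0\text{ for all }v\in V_t\Bigr\}.
\]
The $L(\nu)$ form a complete set of non-isomorphic simple $P_r(\delta)$-modules, except that $L(\emptyset)=0$ if $\delta=0$.
\end{theorem}

Put $d_{\lambda\nu}=[\Delta(\lambda):L(\nu)]$. If $\delta\neq0$, cellularity shows that $d_{\lambda\emptyset}$ is $1$ for $\lambda=\emptyset$ and $0$ otherwise. If $\delta=0$ we take this as the definition of $d_{\lambda\emptyset}$.

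For $P_{r+1/2}(\delta)$ the construction is the same \cite{Martin00}. One uses the subspace of $V_{t+1}$, formed in degree $r+1$, in which $(t+1)'$ is joined to the block containing $r+1$. Here $L(\emptyset)$ is never zero.

\section{The simple modules}

We compute the pairing on $V_t$ in the basis $u_{\pi,\phi}=f_\pi v_{\pi,\phi}$. It is a basis because $u_{\pi,\phi}-v_{\pi,\phi}$ involves only set partitions coarser than $\pi$. For injections $\phi,\psi:[t]\to[l]$, put $\gamma(\phi,\psi)=0$ if $\phi(i)=\psi(j)$ for some $i\neq j$. Otherwise put
\[
\gamma(\phi,\psi)=(-1)^m\prod_{j=t+m}^{l-1}(\delta-j),\qquad m=\#\{i:\phi(i)\neq\psi(i)\}.
\]

\begin{lem}\label{lem gram}
\begin{enumerate}[(a)]
\item If $\pi$ has $l$ blocks, then $\langle u_{\pi,\phi},u_{\pi,\psi}\rangle=\sum_{\sigma\in S_t}\gamma(\phi\sigma,\psi)\,\sigma$.
\item In $N\up l$ we have $\Gamma(\psi\otimes x)=\sum_\phi\gamma(\phi,\psi)\,\phi\otimes x$.
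\end{enumerate}
\end{lem}

\begin{proof}
(a) It suffices to find the coefficient of the identity. The left side equals $\langle v_{\pi,\phi},f_\pi v_{\pi,\psi}\rangle$. So this coefficient is $\sum_w\sgn(w)\delta^{\cyc(w)-t}$, where $w$ runs over the elements of $S_l$ for which the sets $\{\phi(i),\psi(i)\}$ are contained in $t$ different cycles. If two of these sets meet, the sum is empty.

Otherwise their union has $t+m$ points, and deleting all other points from the cycles of $w$ leaves a fixed product of $m$ transpositions. Reinsert the other points one at a time. If $j$ points are present, the next one either forms a new cycle, which gives a factor $\delta$, or is placed after one of these $j$ points, which gives a factor $-1$. The sum is therefore $\gamma(\phi,\psi)$.

(b) By $S_l$-equivariance we may take $\psi$ to be the inclusion $\iota:[t]\to[l]$. By \eqref{eq jucys}, the coefficient of $\phi$ is $\sum_w\sgn(w)(\delta-t)^{\cyc(w)-t}$, summed over those $w$ extending $\phi$ in which $1,\ldots,t$ lie in different cycles. The sum is empty if $\phi(i)\in[t]\setminus\{i\}$ for some $i$. Otherwise we count as in (a), except that no point may be placed directly after an element of $[t]$. The factor for each new point is $(\delta-t)-(j-t)=\delta-j$, as before.
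\end{proof}

\begin{theorem}\label{thm simples}
Let $\pi$ be a set partition of $[r]$ with $l$ blocks. Then, as $FS_l$-modules,
\[
f_\pi\Delta(\lambda)\cong S(\lambda)\up l\qquad\text{and}\qquad f_\pi L(\nu)\cong Y_l(\nu).
\]
In particular $\dim L(\nu)=\sum_l\genfrac\{\}{0pt}{}{r}{l}\dim Y_l(\nu)$, where $\genfrac\{\}{0pt}{}{r}{l}$ is the Stirling number of the second kind.
\end{theorem}

\begin{proof}
The $u_{\pi,\phi}$ with $\pi$ fixed form a basis of $f_\pi V_t$, and $A_\pi^wu_{\pi,\phi}=u_{\pi,w\phi}$. Hence $f_\pi(V_t\otimes_{FS_t} N)\cong N\up l$ for every $N$, which gives the first isomorphism. By Lemma \ref{lem gram},
\[
\Gamma\Bigl(\sum_\psi u_{\pi,\psi}\otimes x_\psi\Bigr)=\sum_{\phi\text{ increasing}}u_{\pi,\phi}\otimes\sum_\psi\langle u_{\pi,\phi},u_{\pi,\psi}\rangle x_\psi .
\]
The $u_{\pi,\phi}$ with $\phi$ increasing form a basis of $f_\pi V_t$ over $FS_t$, and the spaces $f_\pi V_t$ are mutually orthogonal. So for $N=D(\nu)$ the kernel of $\Gamma$ is $f_\pi R$.
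\end{proof}

\begin{cor}\label{cor recursion}
The numbers $d_{\lambda\nu}$ are the unique solution of the equations
\begin{equation}\label{eq recursion}
[S(\lambda)\up l]=\sum_{\nu\text{ restricted}}d_{\lambda\nu}\,[Y_l(\nu)]\qquad(0\leq l\leq r)
\end{equation}
in the Grothendieck groups of the algebras $FS_l$. They do not depend on $r$. We have $d_{\lambda\nu}=0$ if $|\nu|<|\lambda|$, and $d_{\lambda\nu}=[S(\lambda):D(\nu)]$ if $|\nu|=|\lambda|$.
\end{cor}

\begin{proof}
For $l\geq1$ apply $f_\pi$ to a composition series of $\Delta(\lambda)$. If $\delta=0$, the term $\nu=\emptyset$ is zero by Theorem \ref{thm simples}. For $l=0$ the equation just records the value of $d_{\lambda\emptyset}$. Equation $l$ involves only $|\nu|\leq l$, and the classes $[Y_l(\nu)]=[D(\nu)]$ with $|\nu|=l$ form a basis. So it determines the $d_{\lambda\nu}$ with $|\nu|=l$ from those with $|\nu|<l$. The other claims follow.
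\end{proof}

We may therefore regard $d_{\lambda\nu}$ as defined for partitions of all sizes. The next two corollaries dispose of the side cases. The first can also be read off from \cite{BDK}, and the second agrees with the Morita equivalence of \cite{Martin00}.

\begin{cor}\label{cor generic}
If $\delta\notin\Fp$, then $d_{\lambda\nu}=0$ whenever $|\lambda|\neq|\nu|$.
\end{cor}

\begin{proof}
Here $\Gamma$ is invertible, so $Y_l(\nu)=D(\nu)\up l$. Hence the decomposition numbers of $S(\lambda)$, extended by zero, solve \eqref{eq recursion}.
\end{proof}

\begin{cor}\label{cor half}
The decomposition numbers of $P_{r+1/2}(\delta)$ are the numbers $d_{\lambda\nu}$ for the parameter $\delta-1$.
\end{cor}

\begin{proof}
Let $\pi$ be a set partition of $[r+1]$ with $l+1$ blocks, the last of which contains $r+1$. Then $f_\pi$ and the $A_\pi^w$ with $w\in S_l$ lie in $P_{r+1/2}(\delta)$. Apply Lemma \ref{lem gram}(a) to injections $[t+1]\to[l+1]$ which send $t+1$ to $l+1$. The resulting entries are those for injections $[t]\to[l]$ and the parameter $\delta-1$. So Theorem \ref{thm simples} and \eqref{eq recursion} hold with $\delta-1$ in place of $\delta$.
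\end{proof}

From now on we assume that $\delta\in\Fp$. By \eqref{eq recursion}, the $d_{\lambda\nu}$ then do not depend on the choice of $F$.

\section{Decomposition numbers in arbitrary characteristic}

In this section $F$ is algebraically closed and $n$ is a non-negative integer congruent to $\delta$ modulo $p$. We regard $W(\alpha)$ and $\sL(\alpha)$, for $\alpha\vdash n$, as polynomial modules for $GL_{n+1}(F)$, with coordinates numbered $0,1,\ldots,n$. We use the following standard facts \cite{Green,Jantzen}.
\begin{enumerate}[(i)]
\item The numbers $[W(\alpha):\sL(\beta)]$ do not depend on the rank of the group, provided it is at least $n$. They vanish unless $\beta\trianglelefteq\alpha$ and $\alpha,\beta$ have the same core. For restricted $\beta$ they equal $[S(\alpha):D(\beta)]$.
\item For $\nu\vdash t$, the $(1^t)$-weight space of $\sL(\nu)$ is $D(\nu)$ if $\nu$ is restricted, and zero otherwise.
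\item The weight spaces of $\sL(\nu[n])$ with $0$th coordinate $n-|\nu|$ sum to the simple $GL_n(F)$-module of highest weight $\nu$.
\item $\sL(\alpha)$ has a non-degenerate bilinear form for which distinct weight spaces are orthogonal and the matrix unit $E_{ij}$ is adjoint to $E_{ji}$.
\end{enumerate}
For a module $M$ and $0\leq l\leq n$, let $M^{[l]}$ be its weight space of weight $(n-l,1^l)$. The permutation matrices on the coordinates $1,\ldots,l$ make it an $FS_l$-module.

\begin{prop}\label{prop weight space}
Suppose $\nu[n]$ is a partition. Then $\sL(\nu[n])^{[l]}\cong Y_l(\nu)$ if $\nu$ is restricted, and $\sL(\nu[n])^{[l]}=0$ otherwise.
\end{prop}

\begin{proof}
Put $\sL=\sL(\nu[n])$ and $t=|\nu|$. If $l<t$ both sides vanish, so let $l\geq t$. Let $T\subseteq\sL$ be the subspace in (iii). It is killed by all $E_{0j}$ with $j\geq1$. For $I\subseteq[l]$ of size $l-t$, let $T_I$ be the weight space of $T$ whose coordinates $1,\ldots,n$ are $1$ on $[l]\setminus I$ and $0$ elsewhere. Put $E_I^-=\prod_{i\in I}E_{i0}$ and $E_I^+=\prod_{i\in I}E_{0i}$; in each product the factors commute. Consider the $S_l$-homomorphisms
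\[
\bigoplus_IT_I\xrightarrow{\ \Phi\ }\sL^{[l]}\xrightarrow{\ \Psi\ }\bigoplus_JT_J,\qquad \Phi|_{T_I}=E_I^-,\quad\Psi(u)=(E_J^+u)_J.
\]
The module $\sL$ is spanned by the vectors $\prod_iE_{i0}^{(a_i)}v$, where $E_{i0}^{(a)}$ denotes a divided power and $v$ is a weight vector of $T$. All weights have non-negative coordinates. So such a vector can be a non-zero element of $\sL^{[l]}$ only if it is of the form $E_I^-v$ with $v\in T_I$. Thus $\Phi$ is surjective, and its adjoint $\Psi$ is injective. Hence $\sL^{[l]}$ is isomorphic to the image of $\Psi\Phi$. By (ii) and (iii), $\bigoplus_IT_I$ is $D(\nu)\up l$ if $\nu$ is restricted and zero otherwise. It remains to show that $\Psi\Phi=\Gamma$.

By equivariance it suffices to compute $E_J^+E_I^-v$ for $I=\{t+1,\ldots,l\}$ and $v\in T_I$. Let $m=|I\setminus J|$. If $i\in I\cap J$, then the weight of $u=E^-_{I\setminus\{i\}}v$ has $i$th coordinate $0$. So $E_{0i}u=0$ and
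\[
E_{0i}E_{i0}u=(E_{00}-E_{ii})u=(n-l+1)u.
\]
Removing the elements of $I\cap J$ one at a time gives
\[
E_J^+E_I^-v=\prod_{j=t+m}^{l-1}(n-j)\cdot E^+_{J\setminus I}E^-_{I\setminus J}v .
\]
For $j\in J\setminus I$ and $i,i'\in I\setminus J$ we have $[E_{0j},E_{i0}]=-E_{ij}$ and $[E_{ij},E_{i'0}]=0$, and $E_{ij}$ preserves $T$. Therefore
\[
E^+_{J\setminus I}E^-_{I\setminus J}v=(-1)^m\sum_b\prod_{j\in J\setminus I}E_{b(j),j}\,v,
\]
where $b$ runs over the bijections $J\setminus I\to I\setminus J$. On a weight vector with coordinates $1$ at $j$ and $0$ at $i$, the element $E_{ij}$ acts as the transposition $(i,j)$. Extend $b$ by the identity to an injection $\phi:[t]\to[l]$. The pairs $(J,b)$ then correspond bijectively to the injections with $\phi(j)=j$ or $\phi(j)>t$ for each $j$. We obtain $\Psi\Phi(\iota\otimes v)=\sum_\phi\gamma(\phi,\iota)\,\phi\otimes v$, which is $\Gamma(\iota\otimes v)$ by Lemma \ref{lem gram}(b).
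\end{proof}

For $\alpha\vdash n$ and $j\geq0$ put $\alpha^{(j)}=(\alpha_1+1,\ldots,\alpha_j+1,\alpha_{j+2},\alpha_{j+3},\ldots)$. This is a partition of $n+j-\alpha_{j+1}$. We can now prove the main theorem.

\begin{theorem}\label{thm main}
Let $\mu$ be restricted, and let $n\equiv\delta\pmod p$ with $n\geq|\mu|+\mu_1$.
\begin{enumerate}[(a)]
\item For every $\alpha\vdash n$ we have $[W(\alpha):\sL(\mu[n])]=\sum_{j\geq0}(-1)^jd_{\alpha^{(j)}\mu}$.
\item If $|\lambda|\leq|\mu|$ and $n\geq|\mu|+\lambda_1$, then $d_{\lambda\mu}=[W(\lambda[n]):\sL(\mu[n])]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0\leq l\leq n$. By the branching rule, the corresponding weight space of the Weyl module in characteristic zero affords the character of $S_l$ given by the skew Schur function $s_{\alpha/(n-l)}$. Expanding its Jacobi--Trudi determinant along the first column gives
\[
s_{\alpha/(n-l)}=\sum_{j\geq0}(-1)^j\,h_{l-|\alpha^{(j)}|}\,s_{\alpha^{(j)}}.
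\]
Reducing modulo $p$ and using \eqref{eq recursion}, we get
\[
[W(\alpha)^{[l]}]=\sum_j(-1)^j[S(\alpha^{(j)})\up l]=\sum_\nu\Bigl(\sum_j(-1)^jd_{\alpha^{(j)}\nu}\Bigr)[Y_l(\nu)].
\]
On the other hand, Proposition \ref{prop weight space} gives
\[
[W(\alpha)^{[l]}]=\sum_\nu[W(\alpha):\sL(\nu[n])]\,[Y_l(\nu)],
\]
where $\nu$ is restricted and the coefficient is zero if $\nu[n]$ is not a partition. As in Corollary \ref{cor recursion}, comparing these for $l=0,1,\ldots,|\mu|$ shows that the coefficients agree for $|\nu|\leq|\mu|$. This proves (a).

In (b), $\alpha=\lambda[n]$ is a partition and $\alpha^{(0)}=\lambda$. For $j\geq1$ we have $|\alpha^{(j)}|\geq n+1-\lambda_1>|\mu|$, so $d_{\alpha^{(j)}\mu}=0$.
\end{proof}

\begin{rk}\label{rk converse}
Every restricted $\beta\vdash n$ has the form $\mu[n]$ with $\mu$ restricted. By (a), the decomposition matrix of $P_r(\delta)$ therefore determines the column of $D(\beta)$ in the decomposition matrix of $S_n$ whenever $n\equiv\delta$ and $n-\beta_1\leq r$.

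The bound on $n$ in (b) cannot be lowered in general. For $p=2$, $\delta=1$, $\mu=(1^4)$ and $n=5$, part (a) gives $d_{(2)\mu}=[S(3,2):D(1^5)]+d_{(4)\mu}=2$, whereas $[S(3,2):D(1^5)]=1$.
\end{rk}

\begin{defn}
Write $\lambda\sim\mu$ if $\lambda[n]$ and $\mu[n]$ have the same core for large $n\equiv\delta$. For $|\lambda|\leq|\mu|$ this says that the multiset of residues of $\mu$ consists of the residues of $\lambda$ together with
\begin{equation}\label{eq link}
\delta-|\mu|+1,\ \delta-|\mu|+2,\ \ldots,\ \delta-|\lambda|.
\end{equation}
\end{defn}

This is the equivalence relation which describes the blocks in \cite{BDK,Shalile}. By Theorem \ref{thm main} and (i), $d_{\lambda\mu}=0$ unless $\lambda\sim\mu$.

We next give the Lie theoretic form of the theorem. Take $n\geq2r$ and view partitions of $n$ as dominant weights of $SL_n$. Let the affine Weyl group $\mathcal W$ act by the $p$-dilated dot action. Each dominant weight is uniquely of the form $w\bullet\omega$, where $\omega$ lies in the closure of the fundamental alcove and $w$ is minimal in $S_nw$ and maximal in $w\operatorname{Stab}(\omega)$. Let ${}^pn_{y,w}$ denote the antispherical $p$-Kazhdan--Lusztig polynomials of $\mathcal W$.

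\begin{theorem}\label{thm pKL}
Let $|\lambda|,|\mu|\leq r$ with $\mu$ restricted and $\lambda\sim\mu$. Write the conjugate partitions in the above form as $\lambda[n]'=y\bullet\omega$ and $\mu[n]'=w\bullet\omega$. Then $d_{\lambda\mu}={}^pn_{y,w}(1)$.
\end{theorem}

\begin{proof}
We have $d_{\lambda\mu}=[W(\lambda[n]):\sL(\mu[n])]$, by Theorem \ref{thm main} if $|\lambda|\leq|\mu|$ and because both sides vanish otherwise. By Donkin's reciprocity \cite[Section 4.2]{Donkin}, $[W(\alpha):\sL(\beta)]$ is the multiplicity of $W(\alpha')$ in a Weyl filtration of the indecomposable tilting module $T(\beta')$. Riche and Williamson \cite{RW} prove, for all $p$ and all $\omega$, that the multiplicity of $W(y\bullet\omega)$ in $T(w\bullet\omega)$ is ${}^pn_{y,w}(1)$.
\end{proof}

Erdmann \cite{Erdmann} showed that every decomposition number of a Schur algebra is a decomposition number of some symmetric group. So the same is true of every $d_{\lambda\mu}$.

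The weight of $\mu[n]$ grows with $n$. Nevertheless, for small $r$ the known cases of James's conjecture suffice to replace the $p$-Kazhdan--Lusztig polynomials by ordinary ones.

\begin{lem}\label{lem four}
A restricted partition $\beta$ with $|\beta|-\beta_1<3p$ has weight at most $4$.
\end{lem}

\begin{proof}
Suppose the weight is $w\geq5$, and let $g$ be the size of the core. Then $\beta_1\geq(w-3)p+g+1$. Consecutive beads of $\beta$ differ by at most $p$, so the $i$th largest bead is at least $(w-2-i)p+g$. All beads of the core are less than $g$, so this bead has to be moved at least $w-1-i$ times. Summing over $1\leq i\leq w-2$ gives $w\geq(w-1)(w-2)/2$, which is false.
\end{proof}

Let $W_q(\alpha)$ and $\sL_q(\alpha)$ be the Weyl and simple modules of the complex $q$-Schur algebra at a primitive $p$th root of unity. Their decomposition numbers are values at $1$ of ordinary parabolic Kazhdan--Lusztig polynomials and are computed by the algorithm of Leclerc and Thibon \cite{VV}.

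\begin{theorem}\label{thm 3p}
Let $p\geq5$ and $r<3p$, and let $n\geq2r$ with $n\equiv\delta$. Then $d_{\lambda\mu}=[W_q(\lambda[n]):\sL_q(\mu[n])]$ for all $|\lambda|,|\mu|\leq r$ with $\mu$ restricted.
\end{theorem}

\begin{proof}
Write $\ch\sL_q(\xi)=\sum_{\beta\trianglelefteq\xi}a_{\xi\beta}\ch\sL(\beta)$, where $a_{\xi\xi}=1$. As $W$ and $W_q$ have the same characters, it suffices by Theorem \ref{thm main} to show that $a_{\xi,\mu[n]}=0$ for $\xi\vartriangleright\mu[n]$.

Write $\xi=\xi^0+p\xi^1$ with $\xi^0$ restricted. Then $|\xi^0|-\xi^0_1\leq n-\xi_1\leq|\mu|<3p$, so $\xi^0$ has weight at most $4$. For $p\geq5$, James's conjecture holds for blocks of Schur algebras of weight at most $4$, by Low \cite{Low} and the earlier work recalled there. That is, $\ch\sL_q(\xi^0)=\ch\sL(\xi^0)$. The quantum tensor product theorem \cite[Section 3.2]{Donkin} states that $\ch\sL_q(\xi)$ is the product of $\ch\sL_q(\xi^0)$ and the Frobenius twist of $\ch W(\xi^1)$. With Steinberg's theorem this gives
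\[
\ch\sL_q(\xi)=\sum_{\eta\trianglelefteq\xi^1}[W(\xi^1):\sL(\eta)]\,\ch\sL(\xi^0+p\eta).
\]
If $\xi^0+p\eta=\mu[n]$, then $\eta$ has at most one row, since $\mu$ is restricted. This forces $\xi^1=\eta$ and $\xi=\mu[n]$, contrary to assumption.
\end{proof}

\section{Combinatorial setup}

This section collects the facts on horizontal strips which are needed for the closed rule.

\begin{lem}\label{lem strip}
Let $\lambda\prec\rho$ and suppose $\rho/\lambda$ has a box of content $c$. Then $c-1$ is a gap of $\rho$. If $u$ is the least bead of $\rho$ with $u\geq c$, then the row of this box ends in boxes of $\rho/\lambda$ with contents $c,c+1,\ldots,u$.
\end{lem}

\begin{proof}
If the box lies in row $i$ and column $j$, then $\rho_{i+1}<j\leq\rho_i$. So $\rho_{i+1}-(i+1)<c-1<\rho_i-i$, and $u=\rho_i-i$.
\end{proof}

Let $\kappa$ be a core, and let $q_0>\cdots>q_{p-1}$ be its largest beads on the $p$ runners. Let $\rho^j$ arise from $\kappa$ by moving $q_j$ to $q_j+p$; this adds a rim hook of leg length $j$. The partitions of weight one with core $\kappa$ are $\rho^0\vartriangleright\cdots\vartriangleright\rho^{p-1}$, and all except $\rho^0$ are restricted. The module $D(\rho^i)$ occurs once in each of $S(\rho^{i-1})$ and $S(\rho^i)$, and in no other Specht module \cite[Chapter 6]{JK}.

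\begin{defn}\label{defn eps}
Let $\mu=\rho^i$ be restricted of weight one. Put $\mu^+=\rho^{i-1}$ and $\mu^\circ=\mu\cap\mu^+$. Call $\mu$ \emph{flat} if $\mu^\circ\prec\mu$. Put $\varepsilon=1$ if $\mu$ is flat and no box of $\mu/\mu^\circ$ has residue $\delta-|\mu|$, and $\varepsilon=0$ otherwise.
\end{defn}

In the rest of the section $\mu=\rho^i$ is flat, $l=|\mu|$, $a=q_i$ and $b=q_{i-1}$.

\begin{lem}\label{lem flat}
We have $a<b<a+p$, and $\kappa$ has no bead strictly between $a$ and $b$. The partition $\mu^\circ$ is the core obtained from $\kappa$ by moving $b$ to $a+p$. Each of $\mu/\mu^\circ$ and $\mu^+/\mu^\circ$ lies in a single row, with contents $a+1,\ldots,b$ and $a+p+1,\ldots,b+p$ respectively.
\end{lem}

\begin{proof}
The rim hooks $\mu/\kappa$ and $\mu^+/\kappa$ consist of the first boxes outside $\kappa$ on the diagonals with contents in $(a,a+p]$ and $(b,b+p]$ respectively. If $b>a+p$ they are disjoint, so $\mu/\mu^\circ$ has leg length $i\geq1$ and is not horizontal. Hence $b<a+p$, and $\mu^\circ/\kappa$ is the rim hook with contents in $(b,a+p]$. This gives the beads of $\mu^\circ$, and shows that it is a core. Now $\mu$ arises from $\mu^\circ$ by moving $a$ to $b$. As this rim hook is horizontal, there are no beads between $a$ and $b$. Since $\kappa$ is a core, there are none between $a+p$ and $b+p$ either.
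\end{proof}

Put $k=b-a$, and let $I$ be the set of the $k$ residues of $a+1,\ldots,b$. Note that $b+1\notin I$. On the runners in $I$ other than that of $b$, all beads of $\kappa$ are less than $a$.

\begin{lem}\label{lem wrap}
Suppose $\delta-l\in I$, $\lambda\sim\mu$ and $\lambda\prec\mu^\circ$. Then $\lambda\not\prec\mu$.
\end{lem}

\begin{proof}
The list \eqref{eq link} consists of $I$ and the residues of $\mu^\circ/\lambda$. It starts at $\delta-l+1$ and contains $\delta-l$, so it contains every residue. Thus $\mu^\circ/\lambda$ has boxes of all residues outside $I$. Let $u$ be its largest content, which is a bead of $\mu^\circ$. A box of residue $u+1$ would give, by Lemma \ref{lem strip}, a gap smaller than $u$ on the runner of $u$. This is impossible in a core, so $u+1\in I$. Hence $u$ lies on the runner of $a$ or on a runner in $I$, and therefore $u\leq a+p$.

Take a box of $\mu^\circ/\lambda$ with content $c\equiv b+1$. As $c-1$ is a gap of $\mu^\circ$, we have $b+1\leq c\leq a+p$, so $c=b+1$. But $b$ is a bead of $\mu$, so $\lambda\not\prec\mu$ by Lemma \ref{lem strip}.
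\end{proof}

\begin{lem}\label{lem short}
Let $k\leq s<p$. Let $\eta$ be a partition whose residues are those of $\mu$ with $b-s+1,\ldots,b$ removed. Then $\eta\prec\rho^j$ if and only if $j\in\{i-1,i\}$ and $\eta\prec\mu^\circ$.
\end{lem}

\begin{proof}
Suppose $\eta\prec\rho^j$. The strip $\rho^j/\eta$ has a box of content $c\equiv a+1$ and no box of residue $b+1$. So the bead $u$ of Lemma \ref{lem strip} lies on a runner in $I$, and it is larger than the gap $c-1$. The gaps of $\rho^j$ on the runner of $a$ are $a,a+2p,a+3p,\ldots$ if $j=i$, and $a+p,a+2p,\ldots$ otherwise. The beads of $\rho^j$ on the runners in $I$ are less than $a+p$, except for the bead $b+p$ when $j=i-1$. This leaves two possibilities:
\[
j=i,\ c=a+1,\ u=b\qquad\text{or}\qquad j=i-1,\ c=a+p+1,\ u=b+p.
\]
In both cases $\rho^j/\eta$ contains $\rho^j/\mu^\circ$, so $\eta\prec\mu^\circ$.

Conversely, let $\eta\prec\mu^\circ$ and $j\in\{i-1,i\}$. If $\rho^j/\eta$ is not horizontal, some box of $\mu^\circ/\eta$ lies directly above a box of $\rho^j/\mu^\circ$. Its residue is then one of $a+2,\ldots,b+1$. But the residues of $\mu^\circ/\eta$ are $b-s+1,\ldots,a$, and since $s<p$ the two lists are disjoint.
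\end{proof}

\section{Columns of weight at most one}

We take $F=\Fp$ and lift $\delta$ to an integer, also denoted $\delta$. Write $\one_{\lambda\prec\rho}$ for $1$ if $\lambda\prec\rho$ and $0$ otherwise. For restricted $\nu$ and restricted $\mu\vdash l$, put $m_{\nu\mu}=[Y_l(\nu):D(\mu)]$. Then $m_{\mu\mu}=1$, and $m_{\nu\mu}=0$ for all other $\nu$ with $|\nu|\geq l$. The coefficient of $[D(\mu)]$ in \eqref{eq recursion} reads
\begin{equation}\label{eq column}
\sum_{\lambda\prec\rho\vdash l}[S(\rho):D(\mu)]=\sum_{\nu\sim\lambda}d_{\lambda\nu}\,m_{\nu\mu}.
\end{equation}

Let $Q$ be the projective cover of $D(\mu)$ and $\widehat Q$ its lift to $\Z_p$. Consider the lattice
\[
U=\Hom_{\Z_pS_l}\bigl(\widehat Q,\,S_{\Z_p}(\nu)\up l\bigr).
\]
By Brauer reciprocity, each $\rho\vdash l$ with $\nu\prec\rho$ contributes $[S(\rho):D(\mu)]$ to its rank, and $\Gamma$ acts on this part of $\Q_p\otimes U$ by the scalar of Lemma \ref{lem eigenvalue}. The number $m_{\nu\mu}$ is the rank of $\Gamma$ on $\Hom(Q,D(\nu)\up l)$, which is a subspace of $U/pU$. In particular, $m_{\nu\mu}=0$ if $\Gamma U\subseteq pU$.

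\begin{lem}\label{lem core}
Let $\mu\vdash l$ be a core. If $\nu\prec\mu$ and no box of $\mu/\nu$ has residue $\delta-|\nu|$, then $m_{\nu\mu}=[D(\nu)\up l:D(\mu)]$. Otherwise $m_{\nu\mu}=0$.
\end{lem}

\begin{proof}
The lattice $U$ has rank $\one_{\nu\prec\mu}$. If the rank is one, $\Gamma$ acts by a scalar, which is a unit exactly when no box of $\mu/\nu$ has residue $\delta-|\nu|$.
\end{proof}

\begin{prop}\label{prop weight one}
Let $\mu$ be restricted of weight one, and let $\nu\neq\mu$ be restricted with $\nu\sim\mu$. If $\varepsilon=0$, then $m_{\nu\mu}=0$. If $\varepsilon=1$, then $m_{\nu\mu}=m_{\nu\mu^\circ}$.
\end{prop}

\begin{proof}
Put $l=|\mu|$, $s=l-|\nu|$ and $y=\delta-|\nu|$. We may assume $s\geq1$. The rank of $U$ is $\one_{\nu\prec\mu}+\one_{\nu\prec\mu^+}$. Since $y$ occurs in \eqref{eq link}, the eigenvalues of $\Gamma$ on $U$ are divisible by $p$. So $m_{\nu\mu}=0$ unless the rank is two. If it is two, then $\nu\prec\mu^\circ\prec\mu$, and Lemma \ref{lem wrap} shows that $\varepsilon=1$. This settles the case $\varepsilon=0$. By Lemma \ref{lem core}, it also settles the case $\varepsilon=1$, $\nu\not\prec\mu^\circ$.

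Now let $\varepsilon=1$ and $\nu\prec\mu^\circ$. Let $g$ be the product of $y-c$ over the contents $c$ of $\mu^\circ/\nu$, and put
\[
h=\prod_{c=a+1}^b(y-c),\qquad h^+=\prod_{c=a+1}^b(y-c-p).
\]
Then $\Gamma$ acts on the constituents $S(\mu)$ and $S(\mu^+)$, where present, by $gh$ and $gh^+$.

\smallskip\noindent\textbf{Case 1:} \emph{$p$ divides $g$.} Then $m_{\nu\mu^\circ}=0$ by Lemma \ref{lem core}. Let $e_\mu\in\Q_pS_l$ be the central idempotent of $S(\mu)$. Since $\mu$ has weight one, the hook formula gives $pe_\mu\in\Z_pS_l$. Now $\Gamma$ acts on $U$ as $g\,(h^++(h-h^+)e_\mu)$, and $p$ divides $h-h^+$. Hence $\Gamma U\subseteq pU$ and $m_{\nu\mu}=0$.

\smallskip\noindent\textbf{Case 2:} \emph{$p$ does not divide $g$.} The list \eqref{eq link} has $s$ terms, ends in $y$, and consists of $I$ and the residues of $\mu^\circ/\nu$. Hence $y\in I$ and $y$ occurs only once, so $k\leq s\leq p$. If $s=p$, then $\delta-l\equiv y\in I$, contrary to $\varepsilon=1$. So $s<p$. Then $y+1$ is not in the list, hence not in $I$, and thus $y\equiv b$. Therefore Lemma \ref{lem short} applies to every $\eta$ in the block of $\nu$.

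For $N$ in this block, let $\mathcal F(N)$ be the component of $N\up l$ in the block of $\mu$. We have $[Q]=[S(\mu)]+[S(\mu^+)]$. By Lemma \ref{lem short} and Pieri's rule,
\[
[\mathcal F(N)]=[N\up{l-k}:D(\mu^\circ)]\cdot[Q]
\]
holds for Specht modules, and hence for all $N$ in the block. The coefficient is $1$ for $N=S(\nu)$. For $N=D(\nu)$ it is $m_{\nu\mu^\circ}$ by Lemma \ref{lem core}, so this number is $0$ or $1$. If it is $0$, then $\mathcal F(D(\nu))=0$ and $m_{\nu\mu}=0$. Suppose it is $1$. Then $M=\mathcal F(D(\nu))$ equals $\mathcal F(S(\nu))$ and has the same composition factors as $Q$.

We claim that $M\cong Q$. If $p=2$, then $s=k=1$ and $\nu=\mu^\circ$ is a core, so $M$ is projective and the claim follows. Let $p>2$. By Frobenius reciprocity,
\[
\Hom(M,D(\rho^j))\cong\Hom_{S_{l-s}}\bigl(D(\nu),D(\rho^j)^{S_s}\bigr).
\]
Taking $S_s$-fixed points is exact because $s<p$, and it sends $[S(\rho)]$ to the sum of the $[S(\eta)]$ with $\eta\prec\rho$ and $\eta\vdash l-s$. For $j\neq i$, the module $D(\rho^j)$ occurs in some $S(\rho^{j'})$ with $j'\notin\{i-1,i\}$. So the space above is zero by Lemma \ref{lem short}. As $M$ is self-dual, its head and socle are sums of copies of $D(\mu)$. Now $M$ has exactly two composition factors $D(\mu)$ and, since $p>2$, at least one other. So its radical is non-zero and contains one of the two copies. Thus $M$ has simple head $D(\mu)$, is a quotient of $Q$, and is isomorphic to $Q$.

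It follows that the lattice $\mathcal F(S_{\Z_p}(\nu))$ is indecomposable. On it, $\Gamma$ has the two eigenvalues $gh$ and $gh^+$. Both are divisible by $p$. Since $y\equiv b$ and $k<p$, their difference is not divisible by $p^2$. If $\Gamma$ vanished modulo $p$, then $(\Gamma-gh^+)/(gh-gh^+)$ would be a non-trivial idempotent endomorphism of the lattice. Hence $\Gamma$ induces a non-zero nilpotent endomorphism of $Q$. Its image is a non-zero quotient of $Q$ contained in the radical, so it contains $D(\mu)$ exactly once. Thus $m_{\nu\mu}=1$.
\end{proof}

Recall that $d_{\lambda\mu}=0$ unless $\lambda\sim\mu$, and recall the notation of Definition \ref{defn eps}.

\begin{theorem}\label{thm small weight}
Let $\mu$ be restricted and let $\lambda\sim\mu$.
\begin{enumerate}[(a)]
\item If $\mu$ is a core, then $d_{\lambda\mu}=\one_{\lambda\prec\mu}$.
\item If $\mu$ has weight one, then $d_{\lambda\mu}=\one_{\lambda\prec\mu}+\one_{\lambda\prec\mu^+}-\varepsilon\,\one_{\lambda\prec\mu^\circ}$.
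\end{enumerate}
In both cases $d_{\lambda\mu}\in\{0,1\}$. For $r<2p$ this gives all decomposition numbers of $P_r(\delta)$.
\end{theorem}

\begin{proof}
(a) If $\nu\sim\mu$ and $\nu\subsetneq\mu$, then $\mu/\nu$ has a box of residue $\delta-|\nu|$. By Lemma \ref{lem core}, only $\nu=\mu$ contributes to the right side of \eqref{eq column}. The left side is $\one_{\lambda\prec\mu}$.

(b) By \eqref{eq column} and Proposition \ref{prop weight one},
\[
\one_{\lambda\prec\mu}+\one_{\lambda\prec\mu^+}=d_{\lambda\mu}+\varepsilon\sum_{\nu\sim\lambda}d_{\lambda\nu}\,m_{\nu\mu^\circ},
\]
where the last term is absent if $\varepsilon=0$. If $\varepsilon=1$, then \eqref{eq column} for the core $\mu^\circ$ shows that the sum is $\one_{\lambda\prec\mu^\circ}$. This proves the formula. If both $\lambda\prec\mu$ and $\lambda\prec\mu^+$, then $\lambda\prec\mu^\circ\prec\mu$, and $\varepsilon=1$ by Lemma \ref{lem wrap}. So $d_{\lambda\mu}\leq1$. Finally, a partition of size less than $2p$ has weight at most one.
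\end{proof}

\begin{rk}
If $r<p$, every $\mu$ is a core and its contents lie in an interval of fewer than $p$ integers. For $\lambda\neq\mu$, the conditions $\lambda\sim\mu$ and $\lambda\prec\mu$ then say that $\mu/\lambda$ lies in one row and ends in a box of residue $\delta-|\lambda|$. This is the description in \cite{Shalile,King}.
\end{rk}

\begin{ex}
Let $p=3$ and $\mu=(2,2)$. Then $\mu^+=(4)$ and $\mu^\circ=(2)$, and $\varepsilon=1$ exactly when $\delta=2$. The cell modules containing $L(\mu)$ are labelled as follows:
\[
\begin{array}{ll}
\delta=0:&(2,2),\ (4),\ (2,1),\ (3),\ (1),\ \emptyset;\\
\delta=1:&(2,2),\ (4),\ (1);\\
\delta=2:&(2,2),\ (4),\ (2).
\end{array}
\]
For $\delta=2$ the partition $(1)$ satisfies $(1)\sim\mu$ and $(1)\prec\mu^+$, but it is removed by the correction term. Theorem \ref{thm main} with $n=8$ turns the last line into the fact that $D(4,2,2)$ occurs exactly in $S(4,2,2)$, $S(4,4)$ and $S(6,2)$.
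\end{ex}

We end by showing that the bound $d_{\lambda\mu}\leq1$ fails in weight two, for every $p$. The example for odd $p$ follows a pattern in Kleshchev's work on partitions which differ by one box \cite{Kl97}.

\begin{prop}\label{prop two}
In the following cases $\mu$ has weight two and $d_{\lambda\mu}\geq2$:
\begin{enumerate}[(a)]
\item $p=2$, $\delta=1$, $\lambda=(2)$ and $\mu=(1^4)$;
\item $p$ odd, $\delta=0$, $\lambda=(p,2,1^{p-1})$ and $\mu=(p,2,1^p)$.
\end{enumerate}
\end{prop}

\begin{proof}
The weights are read off from the beads, and (a) was shown in Remark \ref{rk converse}. For (b), put $l=|\mu|=2p+2$ and let $i$ be the residue $-1$. We use Kleshchev's branching rule \cite[Section 11.2]{Kl05}. Let $\varphi(\nu)$ and $\epsilon(\nu)$ be the numbers of conormal and normal $i$-boxes of a restricted partition $\nu$. Their difference is the number of addable $i$-boxes minus the number of removable ones, and depends only on the block. The $i$-induction of $D(\nu)$ is zero if $\varphi(\nu)=0$. Otherwise its head and socle are both isomorphic to a simple module $D(\tilde\nu)$, which occurs $\varphi(\nu)$ times, and $\varphi(\tilde\nu)=\varphi(\nu)-1$.

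The partition $\mu$ has one addable $i$-box, of content $-1$. It lies between removable $i$-boxes of contents $p-1$ and $-p-1$, so $\varphi(\mu)=0$. Now let $\nu\vdash l-1$ be restricted with $\nu\sim\lambda$, so that $\nu$ is in the block of $\lambda$ and $\varphi(\nu)-\epsilon(\nu)=1$. If $\varphi(\nu)\geq3$, then $\nu$ has at least five addable or removable $i$-boxes. Their contents would span an interval of length at least $4p$, which is impossible as $\nu_1+\nu_1'\leq2p+2$. So $\varphi(\nu)\leq2$.

The component of $D(\nu)\up l$ in the block of $\mu$ is the $i$-induction of $D(\nu)$, and $\Gamma=-1-X_l$ acts nilpotently on it. A non-zero image has head and socle $D(\tilde\nu)$ and lies in the radical. This forces $\varphi(\nu)=2$ and the image to be $D(\tilde\nu)$, where $\varphi(\tilde\nu)=1\neq\varphi(\mu)$. Hence $m_{\nu\mu}=0$.

By \eqref{eq column} we now have $d_{\lambda\mu}=\sum_{\lambda\prec\rho\vdash l}[S(\rho):D(\mu)]$. The term $\rho=\mu$ is $1$. For $\rho=(p,2,2,1^{p-2})$ we remove the first two rows, using the case $|\lambda|=|\mu|$ of Theorem \ref{thm main}(b) twice. This gives $[S(\rho):D(\mu)]=[S(2,1^{p-2}):D(1^p)]=1$.
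\end{proof}

\end{document}
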